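# Sharp Support Recovery under Unknown Non-stationary Modulation with Gaussian and Fourier Dictionaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the group lasso for identifying $J$ active atoms out of $M$ from $N$ noisy observations, when every atom is modulated by its own unknown waveform from a known $K$-dimensional subspace. For Gaussian dictionaries, we improve the sample complexity, the regularization level and the error bound in the theorem of Xie, Wakin and Tang. The column-wise error falls from order $\sigma\sqrt{JK\log M}$ to the minimax order $\sigma\sqrt{K+\log M}$. Under a secondary condition on $N$, worst-case support recovery has a sharp threshold at $N=2\nu J\log M$, where $\nu$ is a fourth-moment parameter of the subspace. We also prove exact support recovery for random Fourier dictionaries, a case left open in that work. For incoherent subspaces, $O(JK\log M)$ observations suffice, with the same error and with no randomness in the signal.

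## I. Introduction

### A. Overview

In self-calibration and blind super-resolution, one observes a few dictionary atoms, each distorted by an unknown waveform. If the waveforms lie in a known subspace, lifting gives a linear model for a matrix with few non-zero columns. Xie, Wakin and Tang [1] proved that the group lasso finds these columns when the dictionary is Gaussian.

Their guarantee requires every active column to grow like $\sqrt J$, and its sample complexity multiplies the $JK$ degrees of freedom by logarithms. It also leaves open the random Fourier dictionary, which is closer to the imaging applications. This paper addresses all three points.

### B. Setup and Notation

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. For $X=[x_1,\dots,x_M]$, let $\|X\|_{2,1}=\sum_j\|x_j\|$ and $\|X\|_{2,\infty}=\max_j\|x_j\|$. A family of vectors in $\mathbb C^K$ is identified with the vector obtained by stacking them. The letters $C,c$ denote positive absolute constants whose values may change.

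We often use Gaussian concentration: an $\ell$-Lipschitz real function of a standard Gaussian vector has variance at most $\ell^2$, and exceeds its mean by more than $\ell\sqrt{2t}$ with probability at most $e^{-t}$.

### C. Problem Formulation

As in [1], the observations are
$$y=\sum_{j=1}^M c_j\operatorname{diag}(Bh_j)\,a_j+w\in\mathbb C^N,\qquad K\le N<M.$$
The dictionary $A=[a_1,\dots,a_M]$ and the basis $B\in\mathbb C^{N\times K}$ are known, and $B^HB=I$. The noise $w$ is independent of $A$ and has i.i.d. $\mathcal N(0,\sigma^2)$ real and imaginary parts.

Put $x_{0,j}=c_jh_j$ and $\Phi_j=\operatorname{diag}(a_j)B$, so that $y=\sum_j\Phi_jx_{0,j}+w$. The matrix $X_0=[x_{0,1},\dots,x_{0,M}]$ is deterministic. Its support $T$ is the set of its non-zero columns, and $1\le J=|T|<M$ unless stated otherwise. For $\lambda>0$, the group lasso is
$$\min_{X\in\mathbb C^{K\times M}}\ \frac12\Big\|y-\sum_j\Phi_jx_j\Big\|^2+\lambda\|X\|_{2,1}.\tag{1.1}$$

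We consider two dictionaries.

- **Gaussian:** the entries of $A$ are i.i.d. real standard normal variables.
- **Fourier:** the columns are indexed by an abelian group $\Gamma$ of order $M$, and $a_{nj}=\chi_n(j)$ for independent uniform characters $\chi_n$. For $\Gamma=\mathbb Z_M$, this samples rows of the DFT matrix with replacement, as in [2]. Multidimensional DFT and Walsh–Hadamard matrices are also covered.

Let $b_n^H$ be the $n$-th row of $B$, and define
$$\rho=\frac{\mu^2K}{N}=\max_n\|b_n\|^2,\qquad \nu=N\max_{\|u\|=1}\sum_n|b_n^Hu|^4.$$
Then $1\le\nu\le\mu^2K$. Moreover, $\mu$ is at most the coherence $\mu_{\max}=\sqrt N\max_{n,k}|B_{nk}|$ used in [1].

### D. Main Contributions

First, we strengthen every bound in the main theorem of [1], under the same model. Second, we prove exact support recovery for Fourier dictionaries. Third, we give lower bounds on $\lambda$, on $N$ and on the error. The table omits constants and takes the failure probability to be polynomially small in $N$.

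| | Observations $N$ | Smallest $\lambda$ | $\ell_{2,\infty}$ error at that $\lambda$ |
|---|---|---|---|
| [1], Gaussian | $\mu_{\max}^2JK(\log M+\log^2N)$ | $\sigma\mu_{\max}\sqrt{K\log M}$ | $\sigma\mu_{\max}\sqrt{JK\log M}$ |
| Here, Gaussian | $\nu J\log M+\mu^2K(J+\sqrt J\log M)$ | $\sigma\sqrt{K+\log M}$ | $\sigma\sqrt{K+\log M}$ |
| Here, Fourier | $\mu^2JK\log M$ | $\sigma\sqrt{K+\log M}$ | $\sigma\sqrt{K+\log M}$ |

In each row, the last entry is also the column norm required for exact recovery.

### E. Related Work

To our knowledge, [1] has remained the best support recovery guarantee for (1.1) with a general subspace. The works [2]–[4] treat this model or related ones, but give noiseless recovery and Frobenius error bounds. The Fourier sample complexity in [2] contains a product of two logarithms.

Sharp Gaussian thresholds are due to Wainwright [5] for the lasso and to [6], [7] for multi-task regression. The closest is [7], whose isotropic case corresponds to a basis $B$ of disjoint indicator vectors. That threshold is signal-dependent, but its signal-strength condition grows with $\sqrt J$. Our threshold is worst-case over signals and applies to arbitrary $B$.

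For deterministic designs, [8] obtains $\ell_{2,\infty}$ bounds under coherence of order $1/J$. The support guarantee of [9] avoids this restriction by assuming random supports and directions, and its error grows with $\sqrt{JK}$. For ungrouped regression, [10] recently obtained optimal $\ell_\infty$ error with a different estimator.

Candès, Romberg and Tao [11] controlled the Fourier dual certificate of a fixed scalar sign pattern by the moment method. In (1.1), the directions of the estimated columns depend nonlinearly on the dictionary, so a fixed-sign estimate is not enough.

Several of our tools have established origins. The primal-dual witness is from [5], and the leave-one-out comparisons follow ideas in [12], [13]. Lemma III.2 is in the spirit of Buchholz [14], and the Wishart comparison in Lemma III.3 is in the spirit of [15]. Tree expansions of nonlinear iterations appear in [16], [17].

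Section II states the results. Sections III and IV prove the Gaussian and Fourier theorems, Section V proves the lower bounds, and Section VI concludes.

## II. Main Results

Fix $\epsilon\in(0,1)$ and $\delta\in(0,1/10)$, and set
$$L=\log(M/\delta),\qquad \lambda_0=\sigma\big(\sqrt{2K}+\sqrt{2L}\big),\qquad \kappa=\sqrt{2\nu JL/N}.$$

**Theorem II.1 (Gaussian dictionary).** *Let $A$ be Gaussian, and suppose that*
$$N\ge C\epsilon^{-2}\mu^2K\big(J+\sqrt J\,L\big),\tag{2.1}$$
$$\lambda_0+\kappa(\lambda+\lambda_0)\le(1-\epsilon)\lambda.\tag{2.2}$$
*Then, with probability at least $1-10\delta$:*

1. *Problem (1.1) has a unique solution $\hat X$, and its support is contained in $T$.*
2. *$\|\hat X-X_0\|_{2,\infty}<2\lambda$. In particular, the support equals $T$ if $\min_{j\in T}\|x_{0,j}\|\ge2\lambda$.*

For example, (2.2) holds with $\epsilon=1/8$ when $N\ge32\nu JL$ and $\lambda\ge2\lambda_0$. Since $\nu\le\mu_{\max}^2K$, taking $\delta$ of order $N^{1-\alpha}$ recovers [1, Theorem II.1] up to absolute constants.

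**Theorem II.2 (Fourier dictionary).** *Let $A$ be Fourier, and suppose that*
$$N\ge C\epsilon^{-2}\mu^2JKL,\qquad \lambda_0\le(1-\epsilon)\lambda,\qquad \min_{j\in T}\|x_{0,j}\|\ge2\lambda.$$
*Then, with probability at least $1-4\delta$, problem (1.1) has a unique solution $\hat X$, its support equals $T$, and $\|\hat X-X_0\|_{2,\infty}<2\lambda$.*

**Theorem II.3 (Lower bounds).** *In parts 1 and 2, $A$ is Gaussian, $B$ is arbitrary, $\epsilon$ is fixed and $M\to\infty$.*

1. *Suppose $\rho\log M\to0$, $X_0=0$ and $\lambda\le(1-\epsilon)\sigma\sqrt{2\max(K,\log M)}$. With probability tending to one, $0$ does not solve (1.1).*
2. *Suppose $\rho(J+\sqrt J\log M)\to0$ and $N\le(2-\epsilon)\nu J\log M$. Let $u$ attain the maximum defining $\nu$, let $x_{0,j}=\beta_ju$ with $\beta_j\ge\lambda$ for $j\in T$, and let $\sigma=0$. With probability tending to one, no solution of (1.1) is supported in $T$.*
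3. *Let $A$ be Fourier, let $J\ge2$ divide $M$, and let the columns of $B$ be normalized indicators of disjoint sets of equal size. For every $\beta>0$, every support estimator fails with probability at least $\frac12\,4^{-N/(\mu^2JK)}$ on some signal with $J$ non-zero columns of norm $\beta$.*
4. *For either dictionary, any $B$ and $M\ge8$, every estimator has $\ell_{2,\infty}$ error at least $c\sigma\sqrt{K+\log M}$ with probability at least $1/2$ on some signal with one non-zero column.*

Take $\delta=1/\log M$. If $N\ge(2+\epsilon)\nu J\log M$, then $\kappa$ stays below one, and (2.2) holds, with a smaller $\epsilon$, once $\lambda$ is a large enough multiple of $\lambda_0$. Hence, in the regime $\rho(J+\sqrt J\log M)\to0$, the worst-case threshold of the group lasso is exactly
$$N=2\nu J\log M.$$

Two bases with $\mu_{\max}=1$ show why coherence does not determine this threshold.

- **Consecutive frequencies.** Let $B$ consist of the first $K$ normalized DFT columns, as in the simulations of [1]. The constant unit vector gives $\nu\ge(2K^3+K)/(3K^2)\ge2K/3$. The sharp threshold therefore applies whenever $J,M\to\infty$.
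- **Sidon frequencies.** Let $B$ consist of $K$ normalized DFT columns whose frequencies have distinct pairwise sums modulo $N$. Then $N\|Bu\|_4^4=2\|u\|^4-\|u\|_4^4$, so $\nu<2$. If $\sqrt J\ge\min(K,L)$, then $N\ge CJ(K+L)$ suffices.

## III. Proof of Theorem II.1

We compare the solution with versions of the problem in which one column, or one observation, is left out.

### A. Optimality and Uniqueness Conditions

For an index set $S$, write $\Phi_S=[\Phi_j]_{j\in S}$ and $G_S=\Phi_S^H\Phi_S$. For $S\subseteq T$, define
$$F_S(\Delta)=\tfrac12\|w-\Phi_S\Delta\|^2+\lambda\sum_{j\in S}\|x_{0,j}+\Delta_j\|.$$
If $G_S$ is invertible, $F_S$ has a unique minimizer $\Delta^S$, with residual $r^S=w-\Phi_S\Delta^S$. Let $\Pi$ project each block onto the unit ball. A vector $s$ is a subgradient of $\|\cdot\|$ at $x$ exactly when $s=\Pi(x+s)$. Thus the optimality conditions are
$$G_S\Delta^S=\Phi_S^Hw-\lambda s,\qquad s=\Pi(x_{0,S}+\Delta^S+s).\tag{3.1}$$
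If $G_S\succeq I/2$, strong convexity also gives
$$\|\Delta^S-\Delta'\|\le2\|g\|\quad\text{for all }\Delta'\text{ and all }g\in\partial F_S(\Delta').\tag{3.2}$$

### B. Primal-Dual Witness Construction

The candidate solution is $X_0+\Delta^T$, with $\Delta^T$ extended by zero. The following criterion is standard [1], [5].

**Lemma III.1.** *Let $G_T$ be invertible. If $\max_{j\notin T}\|\Phi_j^Hr^T\|<\lambda$, the candidate is the unique solution of (1.1). If this maximum exceeds $\lambda$, no solution is supported in $T$.*

*Proof.* The candidate is the only possible solution supported in $T$. It satisfies the optimality conditions of (1.1) exactly when the maximum is at most $\lambda$. All solutions have the same residual, by strict convexity of the loss. Under strict inequality, they therefore all vanish outside $T$. ∎

### C. Important Lemmas

Put $P_n=b_nb_n^H$. Then $\sum_nP_n=I$ and $P_n^2\preceq\rho P_n$. We write $\operatorname{cum}$ for the joint cumulant.

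**Lemma III.2.** *Let $(\zeta_{n,1},\dots,\zeta_{n,m})$, $1\le n\le N$, be i.i.d. centered random vectors with finite moments. Let $Y_i=\sum_n\zeta_{n,i}P_n$, and let $Q_0,\dots,Q_m$ be deterministic matrices of norm at most one. Then*
$$\|\mathbb E\,Q_0Y_1Q_1\cdots Y_mQ_m\|\le\sum_\pi\prod_{V\in\pi}\rho^{|V|-1}\big|\operatorname{cum}(\zeta_{1,i}:i\in V)\big|,$$
*where $\pi$ ranges over partitions of $\{1,\dots,m\}$ without singletons.*

*Proof.* First cumulants vanish, as do cumulants that mix different values of $n$. By the moment-cumulant formula, the expectation equals $\sum_\pi Z_\pi\prod_V\operatorname{cum}(\zeta_{1,i}:i\in V)$. Here $Z_\pi$ is the sum of $Q_0P_{n_1}Q_1\cdots P_{n_m}Q_m$ over all $(n_i)$ that are constant on each block.

Attach to each block $V$ a space with orthonormal basis $e_0,\dots,e_N$. For $i\in V$, let $R_i=\sum_nP_n\otimes U_{i,n}$, where $U_{i,n}$ acts on the space of $V$ as
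$$e_0e_n^H\ \text{ if } i=\min V,\qquad e_ne_0^H\ \text{ if } i=\max V,\qquad e_ne_n^H\ \text{ otherwise}.$$
Then $Q_0R_1Q_1\cdots R_mQ_m=Z_\pi\otimes\bigotimes_Ve_0e_0^H$. In the first two cases $\|R_i\|=\|\sum_nP_n^2\|^{1/2}\le\sqrt\rho$, and in the third $\|R_i\|\le\rho$. Hence $\|Z_\pi\|\le\prod_V\rho^{|V|-1}$. ∎

**Lemma III.3 (Isometry).** *Fix $S$ with $|S|\le J$. Each of the following holds with probability at least $1-e^{-3L}$.*

1. *If $A$ is Gaussian and $\rho(J+L)\le1$, then $\|G_S-I\|\le C\sqrt{\rho(J+L)}$.*
2. *If $A$ is Fourier and $\rho JL\le1$, then $\|G_S-I\|\le C\sqrt{\rho JL}$.*

*Proof.* In the Gaussian case, the $(j,k)$ block of $G_S-I$ is $\sum_n(a_{nj}a_{nk}-1_{j=k})P_n$. By Wick's formula, all joint cumulants of these coefficients are non-negative.

Let $n_0=\lfloor1/\rho\rfloor$ and $W=Z^HZ/n_0$, where $Z$ is an $n_0\times|S|$ real standard Gaussian matrix. For even $m$, expand the trace over block indices and apply Lemma III.2 with $\rho\le1/n_0$. The resulting sum is the cumulant expansion for $W-I$, so
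$$\mathbb E\operatorname{Tr}(G_S-I)^m\le K\,\mathbb E\operatorname{Tr}(W-I)^m\le KJ\,\mathbb E\|W-I\|^m.$$
The singular values of $Z$ lie within $\sqrt J+t$ of $\sqrt{n_0}$ with probability at least $1-2e^{-t^2/2}$ [18]. For even $m\in[5L,5L+2]$, this gives $(\mathbb E\|W-I\|^m)^{1/m}\le C\sqrt{\rho(J+L)}$. Markov's inequality and $KJ\le e^{2L}$ prove part 1.

In the Fourier case, $G_S$ has mean $I$ and is a sum of independent positive semidefinite matrices of norm at most $\rho J$. The matrix Bernstein inequality [19] gives
$$\Pr(\|G_S-I\|\ge t)\le2KJ\exp\Big(-\frac{t^2}{2\rho J(1+t/3)}\Big),$$
which proves part 2. ∎

For $v\in\mathbb C^N$, define the seminorm
$$\|v\|_B=\|B^H\operatorname{diag}(v)\|=\Big\|\sum_n|v_n|^2P_n\Big\|^{1/2}\le\sqrt\rho\,\|v\|.$$

**Lemma III.4.** *Let $v\in\mathbb C^N$ be a bounded $\ell$-Lipschitz function of a standard Gaussian vector $g$. With probability at least $1-e^{-L}$,*
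$$\|v\|_B\le\Big\|\sum_n\mathbb E|v_n|^2P_n\Big\|^{1/2}+C\ell\sqrt{\rho L}.$$

*Proof.* Let $\Sigma(g)=\sum_n|v_n|^2P_n$. The Maurey–Pisier inequality for locally Lipschitz maps [20, Theorem 2.2] states that
$$\mathbb E\|\Sigma-\mathbb E\Sigma\|\le\tfrac\pi2\,\mathbb E\|D\Sigma(g)g'\|,$$
where $g'$ is an independent copy of $g$. Given $g$, the derivative equals $2\sum_n\gamma_n|v_n|P_n$ for a centered real Gaussian vector $\gamma$ with covariance at most $\ell^2I$. By Jensen's inequality, raising this covariance to $\ell^2I$ can only increase the expected norm.

For Hermitian $K\times K$ matrices $Z_n$ and independent standard normal $g_n$, one has $\mathbb E\|\sum g_nZ_n\|\le\sqrt{2\log(2K)}\,\|\sum Z_n^2\|^{1/2}$ [19]. Since $\sum_n|v_n|^2P_n^2\preceq\rho\Sigma$, we obtain
$$\mathbb E\|\Sigma\|\le\|\mathbb E\Sigma\|+C\ell\sqrt{\rho L}\,(\mathbb E\|\Sigma\|)^{1/2}.$$
Thus $\mathbb E\|v\|_B\le\|\mathbb E\Sigma\|^{1/2}+C\ell\sqrt{\rho L}$. Finally, $\|v\|_B$ is $\ell\sqrt\rho$-Lipschitz, so concentration gives the claim. ∎

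Gaussian concentration also shows that, for a fixed matrix $Q$ with at most $kK$ rows and $k\ge1$,
$$\Pr\big(\|Qw\|>\sqrt k\,\|Q\|\lambda_0\big)\le e^{-L}.\tag{3.3}$$

### D. Bounding the Dual Certificate

For a large absolute constant $C_0$, put
$$\theta=C_0\sqrt{\rho(J+\sqrt JL)},\qquad \eta=\frac{\theta\lambda}{\sqrt L},\qquad R=\sqrt J\,\frac{\lambda+(1+\theta)\lambda_0}{1-\theta}.$$
Lemmas III.5 and III.6 assume only that $\theta\le1/4$ and $\lambda_0\le\lambda$. These assumptions imply
$$R\le3\sqrt J\lambda,\qquad \sigma\le\frac{\lambda}{\sqrt{2L}},\qquad \big(\sigma+\lambda\sqrt{\rho J}\big)\sqrt{\rho L}\le\eta.\tag{3.4}$$

For $S\subseteq T$, let $\phi_n^H$ denote the rows of $\Phi_S$. Let $\mathcal G_S$ be the event that
$$\|G_S-I\|\le\theta,\qquad\max_n\|\phi_n\|\le\theta,\qquad\|\Phi_S^Hw\|\le(1+\theta)\sqrt J\lambda_0,$$
$$\|w\|_B\le3\sigma,\qquad\max_n|w_n|\le2\lambda.$$
Then $\Pr(\mathcal G_S^c)\le6e^{-L}$. The first and third conditions follow from Lemma III.3 and (3.3). The fourth follows from the one-column case of Lemma III.3, applied to the real and imaginary parts of $w$. The remaining two follow from Gaussian tails and a union bound over $n$.

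Note that $\mathcal G_T\subseteq\mathcal G_S$. By (3.1), $\|\Delta^S\|\le R$ on $\mathcal G_S$. Write $w=\sigma g$, where $g$ has standard normal real and imaginary parts.

**Lemma III.5.** *There is an $\ell$-Lipschitz function $v^S$ of $(A_S,g)$, with $\ell\sqrt{\rho L}\le C\eta$, such that $\|v^S\|\le2R$ everywhere and $v^S=\Phi_S\Delta^S$ on $\mathcal G_S$.*

*Proof.* Drop the index $S$, and take two points of $\mathcal G_S$, marking the second by primes. By optimality of $\Delta'$, the set $\partial F(\Delta')$ contains
$$(\Phi'-\Phi)^Hr'+\Phi^H\big[w'-w-(\Phi'-\Phi)\Delta'\big].$$
We have
$$\|(\Phi'-\Phi)^Hr'\|\le\|r'\|_B\|A'-A\|_F,\qquad \|r'\|_B\le3\sigma+2\sqrt\rho R,$$
$$\|(\Phi'-\Phi)\Delta'\|\le\sqrt\rho R\,\|A'-A\|_F.$$
By (3.2), both $\Delta$ and $\Phi\Delta$ are $C(\sigma+\lambda\sqrt{\rho J})$-Lipschitz on $\mathcal G_S$. Kirszbraun's theorem extends $\Phi\Delta$ to the whole space with the same constant. Project this extension onto the ball of radius $2R$ and use (3.4). ∎

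Fix a unit vector $u$, put $d_n=b_n^Hu$, and let $\omega$ be either the identity or the real part, applied entrywise. For a family $f=(f_n)$ of random scalars or vectors, define
$$[f]_\omega=\Big(\mathbb E\sum_n\|\omega(\bar d_nf_n)\|^2\Big)^{1/2}.$$
This seminorm is at most $\max_n(\mathbb E\|f_n\|^2)^{1/2}$, because $\sum_n|d_n|^2=1$. The next lemma says that $[v^S]_\omega$ can be computed as though $\Delta^S$ were independent of $A$.

**Lemma III.6.** *Let $f_n=(b_n^H\Delta_j^S)_{j\in S}$ on $\mathcal G_S$, and $f_n=0$ elsewhere. Then*
$$[f]_\omega\le R\sqrt{\nu/N},\qquad \big|[v^S]_\omega-[f]_\omega\big|\le C(1+\kappa)\eta.$$

*Proof.* The first claim follows from the Cauchy–Schwarz bound
$$\sum_n|d_n|^2|b_n^Hx|^2\le\frac\nu N\|x\|^2\qquad(x\in\mathbb C^K).\tag{3.5}$$

Delete observation $n$ from $F_S$. Let $\Delta^{[n]}$ be the resulting minimizer if the remaining Gram matrix is invertible and the minimizer has norm at most $4\sqrt J\lambda$. Otherwise set $\Delta^{[n]}=0$. This vector is independent of row $n$ of $A$.

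On $\mathcal G_S$, the remaining Gram matrix is at least $(1-\theta-\theta^2)I\succeq\frac{11}{16}I$. The right side of its equation (3.1) has norm at most $\frac{11}4\sqrt J\lambda$. So on $\mathcal G_S$, the vector $\Delta^{[n]}$ is the minimizer.

Put $\tau_n=\phi_n^H\Delta^{[n]}$ and $f_n'=(b_n^H\Delta_j^{[n]})_{j\in S}$. Integrating over row $n$ gives
$$[\tau]_\omega=[f']_\omega,\qquad(\mathbb E|\tau_n|^4)^{1/4}\le C\lambda\sqrt{\rho J}.\tag{3.6}$$
On $\mathcal G_S$, we have $-\phi_n(w_n-\tau_n)\in\partial F_S(\Delta^{[n]})$. Hence (3.2) gives $\|\Delta^S-\Delta^{[n]}\|\le2\theta|w_n-\tau_n|$, and so
$$\|f_n-f_n'\|\le2\theta\sqrt\rho\,|w_n-\tau_n|,\qquad|v_n^S-\tau_n|\le2\theta^2|w_n-\tau_n|.\tag{3.7}$$

The restrictions of $f'$, $\tau$ and $v^S$ to $\mathcal G_S^c$ each have seminorm at most
$$C\lambda\sqrt{\rho J}\,\Pr(\mathcal G_S^c)^{1/4}\le C\eta.$$
For $f'$, use $\|f_n'\|\le4\lambda\sqrt{\rho J}$. For $\tau$, use (3.6) and Hölder's inequality. For $v^S$, use $|d_n|^2\le\rho$ and $\|v^S\|\le2R$.

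The first bound in (3.7), with (3.4) and (3.6), now yields $[f-f']_\omega\le C\eta$. Therefore $|[\tau]_\omega-[f]_\omega|\le C\eta$ for both choices of $\omega$. The second bound in (3.7) yields
$$[v^S-\tau]_\omega\le2\theta^2\big(\sqrt2\sigma+[\tau]_{\mathrm{id}}\big)+C\eta\le C(1+\kappa)\eta,$$
since $R\sqrt{\nu/N}\le3\kappa\lambda/\sqrt{2L}$. The triangle inequality completes the proof. ∎

**Lemma III.7.** *Assume (2.1) and (2.2). With probability at least $1-10\delta$, the event $\mathcal G_T$ holds and*
$$\|\Phi_j^Hr^{T\setminus\{j\}}\|\le(1-\epsilon/2)\lambda\qquad\text{for all }1\le j\le M.\tag{3.8}$$

*Proof.* The assumptions give $\kappa\le1$, $\lambda_0\le\lambda$ and $\theta\le c\epsilon$. We can make $c$ as small as needed by enlarging the constant in (2.1).

Fix $j$ and let $v=v^{T\setminus\{j\}}$, which is independent of $a_j$. We have $\|\sum_n\mathbb E|v_n|^2P_n\|^{1/2}=\sup_u[v]_{\mathrm{id}}$. By Lemmas III.4–III.6, with probability at least $1-e^{-L}$,
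$$\|v\|_B\le R\sqrt{\nu/N}+C\eta.$$
Given $v$, the norm of $\Phi_j^Hv=B^H\operatorname{diag}(v)a_j$ is $\|v\|_B$-Lipschitz in $a_j$. Its mean is at most $\sqrt\rho\|v\|\le6\theta\lambda$. Outside a further event of probability $e^{-L}$,
$$\|\Phi_j^Hv\|\le6\theta\lambda+\sqrt{2L}\,\|v\|_B\le\kappa(\lambda+\lambda_0)+C\theta\lambda.$$
Lemma III.3 and (3.3) give $\|\Phi_j^Hw\|\le(1+\theta)\lambda_0$ with probability at least $1-2e^{-L}$.

On $\mathcal G_T$ we have $r^{T\setminus\{j\}}=w-v$. By (2.2), the left side of (3.8) is then at most $(1-\epsilon+C\theta)\lambda\le(1-\epsilon/2)\lambda$. The total failure probability is at most $(4M+6)e^{-L}\le10\delta$. ∎

### E. Bounding the Recovery Error

**Lemma III.8.** *On the event of Lemma III.7, $\max_{j\in T}\|\Delta_j^T\|<2\lambda$.*

*Proof.* Write $\Delta=\Delta^T$, fix $j\in T$, and put $S=T\setminus\{j\}$. At the restriction $\Delta_S$, the function $F_S$ has the subgradient $-\Phi_S^H\Phi_j\Delta_j$. Since $\|\Phi_S^H\Phi_j\|\le\theta$, inequality (3.2) gives $\|\Delta_S-\Delta^S\|\le2\theta\|\Delta_j\|$.

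Block $j$ of (3.1) for the set $T$ reads
$$\Phi_j^H\Phi_j\Delta_j=\Phi_j^Hr^S-\Phi_j^H\Phi_S(\Delta_S-\Delta^S)-\lambda s_j.$$
By (3.8), $(1-\theta-2\theta^2)\|\Delta_j\|\le(2-\epsilon/2)\lambda$. The claim follows because $\theta+2\theta^2<\epsilon/4$. ∎

### F. Proof of Theorem II.1

For $j\notin T$, inequality (3.8) is the strict condition of Lemma III.1. This proves part 1, with $\hat X=X_0+\Delta^T$. Lemma III.8 proves part 2. ∎

## IV. Proof of Theorem II.2

The columns of a Fourier dictionary are dependent, so leaving one out no longer creates independence. We instead expand the nonlinear optimality equation in a series whose terms are indexed by trees. Rescale so that $\lambda=1$.

### A. Primal-Dual Witness Construction

Write $G=G_T$ and $H=G-I$. We have $\Phi_j^H\Phi_j=I$ and, for $j\ne k$,
$$H_{jk}:=\Phi_j^H\Phi_k=\sum_n\chi_n(k-j)P_n.$$
We define $(Hv)_j=\sum_{k\in T\setminus\{j\}}H_{jk}v_k$ for every $j\in\Gamma$. The norm of $H$, or of a whole family $v$, always refers to the blocks in $T$.

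When $G$ is invertible, let $z=G^{-1/2}\Phi_T^Hw$. Otherwise, draw $z$ independently with entries distributed like those of $w$. The conditional law of $z$ does not depend on $A$, so $z$ is independent of $A$. By (3.3), with probability at least $1-\delta$,
$$\|z_j\|\le1-\epsilon\quad\text{and}\quad\|p_j\|\ge1+\epsilon\quad(j\in T),\qquad\text{where } p=x_{0,T}+z.\tag{4.1}$$
In Sections IV-B and IV-C, we condition on such a $z$ and treat it as deterministic.

With $s$ as in (3.1), put $q=G^{-1}s$. Then $\Delta^T=G^{-1/2}z-q$ and $s=q+Hq$. Thus (3.1) becomes
$$q=\mathcal T(q):=\Pi\big(p+(G^{-1/2}-I)z+Hq\big)-Hq.\tag{4.2}$$

### B. Important Lemmas

*Monomials* are the families $(v_j)_{j\in\Gamma}$ in $\mathbb C^K$ generated by three rules.

1. A deterministic family with $\max_j\|v_j\|\le1$ is a monomial of degree $0$.
2. If $v$ has degree $m$, then $Hv$ is a monomial of degree $m+1$.
3. If $v,v',v''$ are monomials, so is $j\mapsto(v_j^Hv_j')v_j''$, and the degrees add.

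Rule 3 includes multiplication by deterministic scalars of modulus at most one, which may depend on $j$.

**Lemma IV.1.** *Let $v$ be a monomial of degree $m\ge1$, let $k\ge1$ be an integer, and put $D=2km$. If $D\rho J\le1$, then for every $j\in\Gamma$,*
$$\mathbb E\|v_j\|^{2k}\le\big(9\sqrt{D\rho J}\big)^D.$$

*Proof.* An *open chain* is a product of zero or more blocks $H_{ab}$ applied to a deterministic vector of norm at most one. A *closed chain* is the inner product of an open chain with another such vector. A *labeling* of a rooted tree gives the root the label $j$ and all other vertices labels in $T$, with adjacent labels distinct.

By induction, $v_j$ is a sum over the labelings of a tree with $m$ edges. Each summand is one open chain multiplied by closed chains. An edge with end labels $a,b$ contributes exactly one factor, either $H_{ab}$ or $H_{ba}=H_{ab}^H$. The order and orientation of the factors do not depend on the labeling. Indeed, rule 2 attaches a new root, while rule 3 identifies three roots and joins two open chains into a closed one.

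Consequently, $\|v_j\|^{2k}$ is a sum of products of closed chains over the labelings of a tree with $D$ edges. When the chains are written side by side, neighboring end vectors form matrices of norm at most one. Lemma III.2 therefore applies to each labeling, with $\zeta_{n,i}=\chi_n(g_i)$, where $g_i\ne0$ is the oriented label difference on edge $i$.

Since $\mathbb E\chi_1(g)=1_{g=0}$, we have
$$\operatorname{cum}(\chi_1(g_i):i\in V)=\sum_{\pi'}(-1)^{|\pi'|-1}(|\pi'|-1)!\prod_{V'\in\pi'}1\Big\{\sum_{i\in V'}g_i=0\Big\},$$
where $\pi'$ ranges over partitions of $V$. This vanishes unless $\sum_{i\in V}g_i=0$. Its modulus is at most the number of ordered partitions of $V$, hence at most $|V|^{|V|}$.

Fix a partition $\pi$ of the edges. At most $J^{D-|\pi|}$ labelings satisfy $\sum_{i\in V}g_i=0$ for all $V\in\pi$. To see this, reveal the labels edge by edge, with parents before children. Each new label has at most $J$ choices. When the edge is the last of its block, the constraint determines that label.

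It follows that
$$\mathbb E\|v_j\|^{2k}\le\sum_\pi\prod_{V\in\pi}|V|^{|V|}(\rho J)^{|V|-1},$$
with the sum over partitions without singletons. By the exponential formula for set partitions, for every $x>0$ this is at most
$$D!\,x^{-D}\exp\Big(\sum_{r\ge2}\frac{r^r}{r!}(\rho J)^{r-1}x^r\Big).$$
Take $x=\sqrt{D/(\rho J)}/(2e)$. Then $e\rho Jx\le1/2$, and $r^r\le e^rr!$ bounds the exponent by $2e^2\rho Jx^2=D/2$. The result follows from $D!\le D^D$ and $2e^{3/2}<9$. ∎

We next expand the nonlinearity. For $j\in T$, put $\alpha_j=1/\|p_j\|\le1$ and $\hat p_j=\alpha_jp_j$. Extend $\alpha$, $\hat p$ and $z$ by zero outside $T$. For small $\xi_j$,
$$\psi_j(\xi):=\frac{p_j+\xi_j}{\|p_j+\xi_j\|}=(\hat p_j+\alpha_j\xi_j)\sum_{i\ge0}\binom{-1/2}{i}\big(\alpha_j\hat p_j^H\xi_j+\alpha_j\xi_j^H\hat p_j+\alpha_j^2\xi_j^H\xi_j\big)^i.\tag{4.3}$$
The binomial coefficients have modulus at most one. Hence this series is majorized term by term by
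$$\Psi(x)=\frac{1+x}{1-2x-x^2},\qquad\Psi(0.1)<1.4.$$

Set $q^{(0)}=\psi^{(0)}=\hat p$. For $m\ge1$, define
$$\xi^{(m)}=\binom{-1/2}{m}H^mz+Hq^{(m-1)},\qquad q^{(m)}=\psi^{(m)}-Hq^{(m-1)}.\tag{4.4}$$
Here $\psi^{(m)}$ is the coefficient of $t^m$ in $\psi(\sum_{i\ge1}t^i\xi^{(i)})$, for a real formal variable $t$. It depends only on $\xi^{(1)},\dots,\xi^{(m)}$.

Let $m_0=\lceil L\rceil$ and $\vartheta=C_1\sqrt{\rho JL}$ for a large absolute constant $C_1$. By the assumption on $N$, we have $\vartheta\le c\epsilon$ with $c$ as small as needed.

**Lemma IV.2.** *With probability at least $1-\delta$, for all $j\in\Gamma$ and $1\le m\le m_0+1$,*
$$\|\xi_j^{(m)}\|\le\vartheta^m,\qquad\|(Hq^{(m-1)})_j\|\le\vartheta^m.\tag{4.5}$$

*Proof.* Equations (4.3) and (4.4) express $\xi^{(m)}$ and $q^{(m)}$ as deterministic linear combinations of monomials of degree $m$. Let $\operatorname{wt}$ denote the sum of the moduli of the coefficients, and put
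$$U_m=\sum_{i=1}^m32^{-i}\operatorname{wt}(\xi^{(i)}),\qquad Q_m=\sum_{i=0}^m32^{-i}\operatorname{wt}(q^{(i)}).$$
Then $Q_0=1$, and
$$U_{m+1}\le\frac1{31}+\frac{Q_m}{32},\qquad Q_{m+1}\le\Psi(U_{m+1})+\frac{Q_m}{32}.$$
Induction gives $U_m\le0.1$ and $Q_m\le2$. So both $\xi^{(m)}$ and $Hq^{(m-1)}$ have weight at most $32^m$.

Take $k=\lceil L/m\rceil$, so that $2L\le2km\le6L$. By Lemma IV.1 and Minkowski's inequality, each left side in (4.5) has $L^{2k}$ norm at most $(288\sqrt{6\rho JL})^m\le(\vartheta/e)^m$. By Markov's inequality, each bound fails with probability at most $e^{-2L}$. The union bound is $2M(L+2)e^{-2L}\le\delta$. ∎

### C. Bounding the Dual Certificate

**Lemma IV.3.** *Suppose that (4.1), (4.5) and $\|H\|\le\vartheta$ hold. Then*
$$\max_{j\notin T}\|(Hq)_j\|\le C\vartheta,\qquad\max_{j\in T}\big\|\big((G^{-1/2}-I)z+Hq\big)_j\big\|\le C\vartheta.$$

*Proof.* Let $\tilde q=\sum_{m=0}^{m_0}q^{(m)}$ and $\tilde\xi=\sum_{m=1}^{m_0}\xi^{(m)}$. Every block of $\tilde\xi$ and of $H\tilde q$ has norm at most $2\vartheta\le\epsilon$. By (4.1), $\Pi(p+\tilde\xi)=\psi(\tilde\xi)$.

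The binomial series for $G^{-1/2}$ gives
$$\big\|(G^{-1/2}-I)z+H\tilde q-\tilde\xi\big\|=\Big\|\sum_{i>m_0}\binom{-1/2}{i}H^iz+Hq^{(m_0)}\Big\|\le3\sqrt J\,\vartheta^{m_0+1}.\tag{4.6}$$

At $t=1/(11\vartheta)$, we have $\sum_{m\le m_0}t^m\|\xi_j^{(m)}\|\le0.1$. By the majorant $\Psi$, the $m$-th coefficient of $\psi_j(\sum_{i\le m_0}t^i\xi^{(i)})$ has norm at most $1.4(11\vartheta)^m$, and the series converges absolutely at $t=1$. By (4.4), its coefficients up to degree $m_0$ sum to block $j$ of $\tilde q+H\tilde q-Hq^{(m_0)}$. Therefore
$$\|\psi(\tilde\xi)-\tilde q-H\tilde q\|\le4\sqrt J\,(11\vartheta)^{m_0+1}.$$
Since $\Pi$ is 1-Lipschitz, combining this with (4.6) gives
$$\|\mathcal T(\tilde q)-\tilde q\|\le7\sqrt J\,(11\vartheta)^{m_0+1}\le77\vartheta.$$
The last step uses $11\vartheta\le1/e$ and $m_0\ge\log J$.

The map $\mathcal T$ has Lipschitz constant at most $2\vartheta\le1/2$, so $\|q-\tilde q\|\le154\vartheta$. The first claim follows from $\|\Phi_j^H\Phi_T\|\le2$ and the bound on $H\tilde q$. The second follows from (4.6) and the bound on $\tilde\xi$. ∎

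### D. Proof of Theorem II.2

Let $P^\perp$ project onto the orthogonal complement of the range of $\Phi_T$. By (3.3), applied conditionally on $A$, we have $\max_j\|\Phi_j^HP^\perp w\|\le1-\epsilon$ with probability at least $1-\delta$. By Lemmas III.3 and IV.2, this event and the hypotheses of Lemma IV.3 hold together with probability at least $1-4\delta$.

On that event, $r^T=P^\perp w+\Phi_Tq$. Hence, for $j\notin T$,
$$\|\Phi_j^Hr^T\|\le1-\epsilon+C\vartheta<1.$$
By Lemma III.1, $X_0+\Delta^T$ is the unique solution. Moreover,
$$\Delta^T=z+\big[(G^{-1/2}-I)z+Hq\big]-s,$$
so each of its blocks has norm at most $2-\epsilon+C\vartheta<2$. Since $\|x_{0,j}\|\ge2$ on $T$, no active column is lost. ∎

## V. Proof of Theorem II.3

In the asymptotic arguments, we fix $\delta=1/20$, so that $L\sim\log M$. We use the fact that the maximum of $m$ independent standard normal variables is $(1+o_P(1))\sqrt{2\log m}$.

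### A. Range of $\lambda$

For $X_0=0$, zero solves (1.1) exactly when $\max_j\|\Phi_j^Hw\|\le\lambda$. If $K\ge\log M$, Lemma III.3 and the concentration of $\chi^2_{2K}$ give $\|\Phi_1^Hw\|=(1+o_P(1))\sigma\sqrt{2K}$.

Otherwise, fix a unit vector $u$ and put $d_n=b_n^Hu$. Given $w$, the variables $\operatorname{Re}(u^H\Phi_j^Hw)$ are independent centered Gaussians with variance $\sum_n(\operatorname{Re}\bar d_nw_n)^2$. This sum has mean $\sigma^2$ and variance at most $2\rho\sigma^4$. Their maximum is therefore $(1+o_P(1))\sigma\sqrt{2\log M}$. This proves part 1.

### B. Number of Observations

For part 2, rescale so that $\lambda=1$, and use the notation of Section III-D with $S=T$. Here $\theta\to0$ and $\kappa^2\ge2/(2-\epsilon)$.

On $\mathcal G_T$, equation (3.1) gives $\|\Delta^T+s\|\le\theta R$. Since $\Pi(x_{0,T})=(u,\dots,u)$, it also gives $\|s-(u,\dots,u)\|\le\theta R$. By (3.5) and $\sum_n|d_n|^4=\nu/N$,
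$$[f]_{\operatorname{Re}}\ge\sqrt{\nu/N}\,\Big(\sqrt{J\Pr(\mathcal G_T)}-2\theta R\Big)=(1-o(1))\frac{\kappa}{\sqrt{2L}}.$$

Let $v$ be the function of Lemma III.5 for $S=T$, and put $Y=(\sum_n(\operatorname{Re}\bar d_nv_n)^2)^{1/2}$. Lemma III.6 gives the same asymptotic lower bound for $(\mathbb EY^2)^{1/2}$. By Lemma III.5, $Y$ has Lipschitz constant at most $\ell\sqrt\rho=o(L^{-1/2})$. Hence $Y\ge(1-o_P(1))\kappa/\sqrt{2L}$.

Given $A_T$, the variables $\operatorname{Re}(u^H\Phi_j^Hv)$ for $j\notin T$ are i.i.d. $\mathcal N(0,Y^2)$. There are $(1-o(1))M$ of them, because $J/N\le\rho J\to0$. Their maximum is thus at least $(1-o_P(1))\kappa$, which exceeds one with probability tending to one. On $\mathcal G_T$ the residual equals $-v$, so Lemma III.1 proves part 2.

For part 3, we adapt the Dirac comb example of [11]. Take a subgroup $T\subset\Gamma$ of order $J$ and a different coset $T'$. Consider the two signals whose columns equal $\beta(1,0,\dots,0)^{\mathsf T}$ on $T$ and on $T'$, respectively.

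Only the $1/\rho$ observations in the support of the first column of $B$ depend on these signals. A character sums to zero on both cosets unless it is trivial on $T$, which has probability $1/J$. So both signals give $y=w$ with probability at least
$$(1-1/J)^{1/\rho}\ge4^{-1/(\rho J)}.$$
On that event, an estimator is wrong for at least one of the two signals. This proves part 3.

### C. Recovery Error Bound

By a volume bound, the unit sphere of $\mathbb C^K$ contains a $\frac12$-separated set of $2^K$ points. Place one such point, multiplied by $\beta$, in one of the $M$ columns. This gives $2^KM$ signals that are $\beta/2$-separated in $\ell_{2,\infty}$.

For each of them, the Kullback–Leibler divergence of the law of $(A,y)$ from its law under $X_0=0$ is $\beta^2/(2\sigma^2)$, because $\mathbb E\Phi_j^H\Phi_j=I$. Take $\beta^2=\frac12\sigma^2\log(2^KM)$. By Fano's inequality, every test between these signals errs with average probability at least
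$$1-\frac{\beta^2/(2\sigma^2)+\log2}{\log(2^KM)}\ge\frac12.$$
An estimate with error below $\beta/4$ identifies the signal. This proves part 4. ∎

## VI. Conclusion

For both Gaussian and Fourier dictionaries, the group lasso recovers the support of a modulated sparse signal at a signal strength that does not grow with the sparsity. Its column-wise error has the minimax order. In the Gaussian case, the worst-case threshold is governed by the fourth-moment parameter $\nu$.

Two questions remain. We have not shown that the secondary condition (2.1) is necessary. In the Fourier case, we use the lower bound on the active columns to keep the optimality equation analytic, so support containment for arbitrarily weak columns is not proved.
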